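\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ds}{(-\Delta)^{s}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
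\renewcommand{\phi}{\varphi}

\begin{document}
\title[Soliton Resolution for the Gelfand Flow]{Soliton Resolution for \\ the Fractional Gelfand Flow in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the dynamics of all finite-energy solutions of
$$
\pt_t u + \Ds u = e^u \quad \mbox{in $\R^n$}
$$
for every $n \geq 1$ and every $s \in [\frac n2, \frac n2+1)$. A solution either blows up in finite time with energy tending to $-\infty$, or it scatters to the free heat flow, or it converges in the energy norm to a single steady state up to symmetries. No symmetry, smallness or a-priori bound is assumed. The range includes the energy-critical order $s=\frac n2$, and hence the classical equation $\pt_t u = \Delta u + e^u$ in the plane.

The proof does not use the maximum principle. It rests on an almost monotone local mass, which rules out bubbling in finite time. For $s \leq 1$, we also show that the data attracted by the steady states form a concave graph of codimension one, which separates blowup from scattering in the whole energy space.
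\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

This paper concerns the Cauchy problem for the fractional Gelfand flow
\be \label{eq:flow}
\pt_t u + \Ds u = e^u \quad \mbox{in $(0,T) \times \R^n$}, \qquad u(0)=u_0,
\ee
where $\Ds$ is the Fourier multiplier with symbol $|\xi|^{2s}$. We always assume that $n \geq 1$ and
$$
\alpha := s - \frac n2 \in [0,1).
$$
The problem is energy-subcritical for $\alpha>0$ and energy-critical for $\alpha=0$. In the latter case the stationary equation is the Liouville equation of constant $Q$-curvature.

For $n=1$ and $s \in (\frac12,1)$, Lanz and Lenzmann \cite{LaLe} proved that \eqref{eq:flow} has exactly one stationary solution with $e^u \in L^1$, up to translation and scaling. They announced a study of its stability and instability under \eqref{eq:flow}, and they asked about higher dimensions with $s>\frac n2$. Our aim is to show that this one stationary solution organizes the whole flow, at any distance from it and in every dimension.

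\subsection{Steady States and Energy Space}
The fundamental solution of $\Ds$ is
$$
G(x) = -c_s |x|^{2\alpha} \quad \mbox{if $\alpha>0$}, \qquad G(x) = -c_s \log |x| \quad \mbox{if $\alpha=0$},
$$
where $c_s>0$ depends on $s$ and $n$. By a {\em steady state} we mean a continuous function $u$ such that $(1+|G|)e^u \in L^1(\R^n)$ and $u - G \ast e^u$ is constant. Its {\em mass} is $\int e^u$.

\begin{prop}[Steady States] \label{prop:steady}
\leavevmode
\begin{itemize}
\item[(i)] Let $\alpha>0$ and $M>0$. There is a radial steady state $Q$ of mass $M$, and every steady state of mass $M$ is a translate of $Q$. Moreover, $Q(x)/|x|^{2\alpha} \to -c_s M$ as $|x| \to \infty$.
\item[(ii)] Let $\alpha=0$. If $u$ is continuous, $e^u \in L^1(\R^n)$, and
\be \label{eq:normal}
u(x) = u(0) + \int_{\R^n} \big( G(x-y)-G(y) \big) e^{u(y)} \, dy ,
\ee
then $u(x) = Q((x-b)/\ell) - n \log \ell$ for some $b \in \R^n$ and $\ell>0$, where
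$$
e^{Q(x)} = n! \, \Big( \frac{2}{1+|x|^2} \Big)^n .
$$
These functions are steady states of mass $M = n! \, |\Sp^n| = 2n/c_s$.
\end{itemize}
\end{prop}

Part (ii) is a theorem of Xu \cite{Xu}, which goes back to Chen and Li \cite{ChLi} for $n=2$. Part (i) is the result of \cite{LaLe} if $n=1$ and $s<1$. We need it as an ingredient in the remaining cases too, and we supply a proof in Appendix \ref{sec:steady}.

From now on we fix $Q$ and $M$ as above, and we set $\rho := e^Q$. We write $\hat f(\xi) = \int e^{-ix\cdot\xi} f \, dx$ and
$$
[w]^2 := (2\pi)^{-n} \int_{\R^n} |\xi|^{2s} |\hat w|^2 \, d\xi, \qquad \ov w := \frac1M \int_{\R^n} \rho w, \qquad \|w\|_\HH^2 := [w]^2 + \ov w^2 .
$$
Let $\HH$ be the completion of the Schwartz class in this norm. This is a space of functions which contains $H^s(\R^n)$ and the constants, and $\HH/\R = \dot H^s(\R^n)$. The {\em energy space} is $\EE := Q + \HH$. For $u = Q+w \in \EE$, the mass and the energy are
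$$
m(u) := \int_{\R^n} e^u, \qquad E(u) := \frac12 [w]^2 + \int_{\R^n} \rho w - m(u).
$$
Thus $E(Q)=-M$. For every $u_0 \in \EE$, problem \eqref{eq:flow} has a unique maximal solution $u \in C([0,T);\EE)$, along which $E$ is nonincreasing; see Section \ref{sec:prelim}.

The symmetries that preserve $\EE$ are the translations and, if $\alpha=0$, the dilations. Accordingly, let $\GG$ be the set of pairs $g=(b,\ell) \in \R^n \times (0,\infty)$, with the restriction that $\ell=1$ if $\alpha>0$. We put
$$
Q_g(x) := Q\big( (x-b)/\ell \big) - 2s \log \ell, \qquad u^g(x) := u(b+\ell x) + 2s \log \ell,
$$
so that $(Q_g)^g = Q$.

\subsection{Classification of the Dynamics}
The following is our main result.

\begin{thm}[Trichotomy] \label{thm:main}
Let $n \geq 1$ and $s \in [\frac n2, \frac n2+1)$. For every $u_0 \in \EE$, the maximal solution of \eqref{eq:flow} has exactly one of the following behaviors.
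\begin{itemize}
\item[(i)] \textbf{Blowup:} $T<\infty$, and $E(u(t)) \to -\infty$ and $m(u(t)) \to \infty$ as $t \to T$.
\item[(ii)] \textbf{Cooling:} $T=\infty$, and as $t \to \infty$ we have $m(u(t)) \to 0$ and
$$
\big[ u(t) - e^{-t\Ds} u_0 \big] + \big\| u(t) - e^{-t\Ds}u_0 \big\|_{L^\infty} \to 0 .
$$
\item[(iii)] \textbf{One Soliton:} $T=\infty$, and there are $g(t) \in \GG$ such that
$$
\big\| u(t)^{g(t)} - Q \big\|_\HH \to 0 \quad \mbox{as $t \to \infty$}.
$$
\end{itemize}
\end{thm}

Let $\BB$, $\CC$ and $\TT$ be the sets of initial data that lead to (i), (ii) and (iii), respectively. Membership in the first two sets can be read off from the energy and the mass at a finite time.

\begin{thm}[The Three Sets] \label{thm:sets}
We have $u_0 \in \BB$ if and only if $E(u(t))<-M$ and $m(u(t))>M$ for some $t<T$. We have $u_0 \in \CC$ if and only if $E(u(t))<-M$ and $m(u(t))<M$ for some $t<T$.

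The sets $\BB$ and $\CC$ are open, and $\TT$ is closed. For every $u_0 \in \EE$, the line $\{ u_0+a : a \in \R \}$ meets all three sets.
\end{thm}

\begin{remarks*}
1) Theorem \ref{thm:main} excludes the scenarios that usually complicate energy-critical flows. There is no blowup in finite time with bounded energy. No solution decomposes into two or more solitons, and no energy remains in a neck region. Convergence in (iii) holds for all times and not only along a sequence.

2) Since $E(Q+a) = M(a-e^a)$, the datum $Q+a$ blows up for every $a>0$ and cools for every $a<0$. Hence $Q$ is unstable for all $n$ and $s$ considered here.

3) If $\alpha>0$ and $u_0 \in \TT$ is even, then (iii) reduces to $u(t)-Q \to 0$ in $\HH$.

4) For $n=1$ and $s=\frac12$, all three cases can be seen explicitly. The function
$$
u(t,x) = \log \frac{2}{x^2+y(t)^2} \quad \mbox{with} \quad y' = 1 - \frac1y
$$
solves \eqref{eq:flow}. It blows up if $0<y(0)<1$, it is stationary if $y(0)=1$, and it cools if $y(0)>1$.
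\end{remarks*}

\subsection{The Threshold for $s \leq 1$}
The flow preserves order if $n=1$ and $s \in [\frac12,1]$, or if $n=2$ and $s=1$. In these cases we determine the shape of $\TT$.

\begin{thm}[Sharp Threshold] \label{thm:threshold}
Let $s \leq 1$. There is a continuous concave function $a_* : \EE \to \R$ with $a_*(u_0+a) = a_*(u_0)-a$ for $a \in \R$, such that
$$
\BB = \{ a_* < 0 \}, \qquad \TT = \{ a_* = 0 \}, \qquad \CC = \{ a_* > 0 \}.
$$
If $u_0 \in \TT$ and $\tilde u_0 \in \EE \setminus \{u_0\}$, then $\tilde u_0 \geq u_0$ implies $\tilde u_0 \in \BB$, and $\tilde u_0 \leq u_0$ implies $\tilde u_0 \in \CC$.
\end{thm}

Thus $\TT$ is the graph of a concave function over the hyperplane $Q+\{ \ov w = 0 \}$, and it is the common boundary of $\BB$ and $\CC$.

\subsection{Earlier Work}
For $s=1$, Tello \cite{Te} studied the stability of the steady states of \eqref{eq:flow}, and Fujishima \cite{Fu} gave conditions for global existence and blowup in terms of the decay of $u_0$. On bounded domains, the study of threshold solutions goes back to Ni, Sacks and Tavantzis \cite{NiSaTa}. See Fila \cite{Fi} for the boundedness of global solutions, and Quittner \cite{Qu} for the divergence of the energy at blowup in subcritical problems. The criterion in Theorem \ref{thm:sets} is in the spirit of Payne and Sattinger \cite{PaSa}.

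For the energy-critical power nonlinearity in dimensions $n \geq 7$, Collot, Merle and Rapha\"el \cite{CoMeRa} proved a trichotomy of the above type for data near the ground state. For large data without symmetry, Jendrej, Lawrie and Schlag \cite{JeLaSc} proved a bubble decomposition in continuous time for the harmonic map heat flow. In that problem the energy controls the norm of the solution, which is not the case for \eqref{eq:flow}.

\section{Strategy of Proofs and Outlook}

The energy splits as
\be \label{eq:split}
E = J + M \log \frac mM - m,
\ee
where $J \geq 0$ is the deficit in an inequality of Onofri type. The functional $J$ is coercive modulo $\GG$ and constants. The sum of the last two terms is at most $-M$, with equality only at $m=M$. So the dynamics is governed by the scalar $m(u(t))$.

\subsection{Finite Time}
The main difficulty is to show that $m$ cannot become unbounded in finite time while $E$ stays bounded. In that situation $\pt_t u$ is square integrable in space and time. Since $e^u \geq 0$, the time-averaged mass in a parabolic cylinder of radius $r$ is then monotone in $r$, up to an error $o(r^{-\alpha})$ at each dyadic step. For $\alpha>0$ these errors can be summed, and Duhamel's formula bounds $u$ from above.

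For $\alpha=0$ the errors cannot be summed. We use Jensen's inequality to show that the local mass is at most $\frac34 M$ on average over the logarithmic scales. If mass concentrates, we can therefore select a scale at which it is nonzero and above which it is, on average, at most $\frac78 M$. A blowup analysis in the tradition of Brezis--Merle \cite{BrMe} and Li--Shafrir \cite{LiSh} then produces a solution of \eqref{eq:normal} of mass less than $M$, which is impossible. The choice of scale also controls the far field. This prevents the polynomial terms that could otherwise appear in the limit for operators of higher order.

\subsection{Infinite Time}
Levine's concavity argument \cite{Le}, combined with an entropy inequality, excludes $m \to \infty$. If $m$ stays below $M$, the low frequencies dissipate an infinite amount of energy, and the solution cools. In the remaining case every limit point is a steady state, so that $m \to M$. To obtain strong convergence, we show that $m-M$ is small enough along a sequence of times to leave no energy between the scale of the soliton and the diffusive scale $t^{1/2s}$.

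\subsection{Outlook}
We do not determine the rate of blowup in case (i) or the behavior of $g(t)$ in case (iii). We expect that $g(t)$ converges when $u_0-Q$ is well localized. For $s>1$, it remains open whether $\TT$ is a hypersurface.

\section{Preliminaries} \label{sec:prelim}

We write $A=\Ds$, we denote the $L^q(\R^n)$-norm by $\|\cdot\|_q$, and we let $[\cdot,\cdot]$ be the bilinear form of $[\cdot]^2$. Constants may depend on $n$, $s$, $M$ and on the solution under consideration.

\subsection{The Energy Space}
If $\alpha>0$, Morrey's inequality gives
\be \label{eq:morrey}
|w(x)-w(y)| \leq C [w] |x-y|^\alpha \quad \mbox{for $w \in \HH$},
\ee
whereas $\rho(x) \leq C e^{-c|x|^{2\alpha}}$. If $\alpha=0$, stereographic projection identifies $\HH$ with $H^{n/2}(\Sp^n)$ and $\rho \, dx/M$ with the uniform probability measure. In both cases
\be \label{eq:onofri}
\log \Big( \frac1M \int \rho e^w \Big) \leq \ov w + \frac{[w]^2}{2M} \quad \mbox{for $w \in \HH$}.
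\ee
For $\alpha=0$ this is Beckner's inequality \cite{Be}. For $\alpha>0$ it is proved in Appendix \ref{sec:steady}. It says that the functional $J$ defined by \eqref{eq:split} satisfies $J \geq 0 = J(Q)$. From \eqref{eq:morrey}, or from \eqref{eq:onofri} and Rellich's theorem, we obtain the following fact.

\begin{itemize}
\item[(P)] For $1 \leq q<\infty$, the maps $w \mapsto w$ and $w \mapsto e^w$ from $\HH$ to $L^q(\rho \, dx)$ are Lipschitz on bounded sets, and they take weakly convergent sequences to convergent ones.
\end{itemize}

Suppose that $f/\rho \in L^2(\rho\,dx)$ and $\int f=0$. By (P) there is $w \in \HH$ with $[w,\eta]=\int f\eta$ for all $\eta \in \HH$. The difference $w-G \ast f$ is a polynomial of sublinear growth, hence a constant. Therefore
\be \label{eq:potential}
G \ast f \in \HH \quad \mbox{and} \quad [G \ast f,\eta] = \int f \eta \quad \mbox{for $\eta \in \HH$}.
\ee
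This applies to $f=\rho_g-\rho$, where $\rho_g := e^{Q_g}$. It shows that $u \mapsto u^g$ is a bijection of $\EE$, and that $E(u^g)-E(u)$ has zero derivative in $u$. Since $m(u^g)=m(u)$ and $\min J=0$, this constant vanishes. So $m$, $E$ and $J$ are invariant under $\GG$.

\begin{lem} \label{lem:critical}
If $u=Q+w \in \EE$ satisfies $[w,\eta] = \int (e^u-\rho)\eta$ for all Schwartz functions $\eta$, then $u=Q_g$ for some $g \in \GG$.
\end{lem}

\begin{proof}
By density the identity holds for all $\eta \in \HH$. The choice $\eta=1$ gives $m(u)=M$. By \eqref{eq:potential}, the function $w-G \ast (e^u-\rho)$ is constant. Hence $u$ is a steady state of mass $M$, and Proposition \ref{prop:steady} applies.
\end{proof}

\begin{lem} \label{lem:coercive}
For every $u \in \EE$ there is $g \in \GG$ with $[u^g-Q]^2 \leq C(1+J(u))$. Consequently, $\|u^g-Q\|_\HH$ is bounded in terms of $J(u)$ and $|\log m(u)|$.
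\end{lem}

\begin{proof}
We have $J = \frac12[w]^2 + M \ov w - M \log (m/M)$, so the second claim follows from the first.

Let $\alpha>0$. Then $u \to -\infty$ at infinity, and after a translation $u$ is maximal at $0$. By \eqref{eq:morrey} we have $\ov w \geq w(0) - C[w]$ and
$$
m \leq e^{u(0)} \int \min \big\{ 1, C e^{-c|x|^{2\alpha} + C[w]|x|^\alpha} \big\} \, dx \leq C e^{w(0)} (1+[w])^{n/\alpha}.
$$
Hence $J \geq \frac14 [w]^2 - C$.

Let $\alpha=0$. Every M\"obius transformation of $\Sp^n$ is an element of $\GG$ composed with a rotation. By Hersch's lemma \cite{He}, we may thus assume that the measure $e^u dx$, viewed on $\Sp^n$, has its center of mass at the origin. Under this constraint, there are $\beta<1$ and $C$ such that $M\log(m/M) \leq M\ov w + \frac\beta2 [w]^2 + C$. This is due to Aubin \cite{Au} for $n=2$, to Osgood, Phillips and Sarnak \cite{OsPhSa} for $n=1$, and to Chang and Yang \cite[Section 4]{ChYa} in general. The claim follows.
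\end{proof}

\subsection{The Cauchy Problem}
The semigroup $P_t=e^{-tA}$ has the kernel $p_t(x) = t^{-n/2s} p_1(t^{-1/2s}x)$, where $|p_1(x)| \leq C \langle x \rangle^{-n-2s}$. For $s \leq 1$ the kernel is positive and radially decreasing. By Plancherel's theorem, $P_t$ is strongly continuous on $\HH$, and
$$
[P_t w] \leq [w], \qquad \|P_t w-w\|_2 \leq t^{1/2} [w], \qquad \|P_t f\|_\HH \leq C(1+t^{-1/2}) \|f\|_2 .
$$
For $u=Q+w$, equation \eqref{eq:flow} reads $\pt_t w + Aw = \rho(e^w-1)$. By (P), the right side is a map from $\HH$ to $L^1 \cap L^2$ that is Lipschitz on bounded sets. Picard iteration gives a unique maximal solution $w \in C([0,T);\HH)$ of the integral equation, and it depends continuously on $w_0=u_0-Q$. Data in a bounded set of $\HH$ give solutions that are uniformly bounded on a common time interval. If $u$ is a solution and $g=(b,\ell) \in \GG$, then $u(\ell^{2s}t)^g$ is a solution as well.

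We abbreviate $F=e^u$, $m(t)=m(u(t))$ and $E(t)=E(u(t))$. Since $F \in C([0,T);L^2)$, Plancherel's theorem shows that $\pt_t w$ and $Aw$ belong to $L^2((0,T') \times \R^n)$ for $T'<T$. Hence the equation holds in $L^2(\R^n)$ for almost every $t$, and
\be \label{eq:energy}
D(t) := \int_0^t \|\pt_t u\|_2^2 \, d\tau = E(0)-E(t), \qquad \|u(t)-u_0\|_2^2 \leq t D(t).
\ee
Whenever we select a time at which $\pt_t u$ is evaluated, we take one at which the equation holds. We shall also use the decomposition $u=U+v$, where
\be \label{eq:duhamel}
U(t) := e^{-tA}u_0 = Q + P_t w_0 - \int_0^t P_\tau \rho \, d\tau, \qquad v(t) := \int_0^t P_{t-\tau} F(\tau) \, d\tau .
\ee
As $\|P_t\|_{L^2 \to L^\infty} = Ct^{-n/4s}$ is integrable near $0$, the function $v$ is bounded and continuous on $[0,T'] \times \R^n$ for $T'<T$.

\begin{lem} \label{lem:continuation}
If $T<\infty$, then $m$ is unbounded on $[0,T)$.
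\end{lem}

\begin{proof}
Suppose that $m$ is bounded. By \eqref{eq:energy} we have $|\ov w| \leq C + C\sqrt{D}$ and
$$
D + \tfrac12 [w]^2 = E(0) + m - M \ov w \leq C + C \sqrt D .
$$
So $D$ and $\|w\|_\HH$ are bounded, and the solution extends beyond $T$.
\end{proof}

\section{No Blowup with Bounded Energy} \label{sec:finite}

This section is devoted to the following result.

\begin{prop} \label{prop:finite}
If $T<\infty$, then $E(t) \to -\infty$ as $t \to T$.
\end{prop}

Throughout the section we assume, for contradiction, that $T<\infty$ and that $D$ is bounded.

\subsection{The Local Mass}
We extend $v$ and $F$ by zero to negative times. Since $\pt_t U = -AP_t w_0 - P_t\rho$ belongs to $L^2((0,T) \times \R^n)$, we have
$$
\pt_t v + Av = F \geq 0, \qquad \pt_t v \in L^2((-\infty,T) \times \R^n).
$$
In particular $v$ extends to a bounded continuous map from $(-\infty,T]$ to $L^2$. The function
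$$
\eps(r) := \sup_{t \leq T} \Big( \int_{t-r^{2s}}^t \|\pt_t v\|_2^2 \, d\tau \Big)^{1/2}
$$
is bounded and tends to $0$ as $r \to 0$. We write $\psi_{r,x}(y) = \psi((y-x)/r)$ and $\psi_r = \psi_{r,0}$.

\begin{lem} \label{lem:key}
For $\psi \in H^{2s}(\R^n)$, $r>0$, $x \in \R^n$ and $t \leq T$, we have
$$
\Big| \fint_{t-r^{2s}}^t \int F \psi_{r,x} - \int v(t) A\psi_{r,x} \Big| \leq C \|\psi\|_{H^{2s}} \, \eps(r) r^{-\alpha}.
$$
\end{lem}

\begin{proof}
The difference is the average over $\tau \in (t-r^{2s},t)$ of
$$
\int \pt_t v(\tau) \psi_{r,x} + \int (v(\tau)-v(t)) A\psi_{r,x}.
$$
The average of $\|\pt_t v\|_2$ is at most $\eps(r) r^{-s}$, and $\|v(\tau)-v(t)\|_2 \leq \eps(r) r^s$. Finally, $\|\psi_{r,x}\|_2 = r^{n/2}\|\psi\|_2$ and $\|A\psi_{r,x}\|_2 = r^{n/2-2s} \|A\psi\|_2$.
\end{proof}

With the Gaussian $\phi(x) = e^{-|x|^2}$, we define
$$
\mu(r,x,t) := \int v(t) A\phi_{r,x}, \qquad \omega(r) := \sup_{x \in \R^n, \, t<T} \, \fint_{t-r^{2s}}^t \int F \phi_{r,x} .
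$$
By Lemma \ref{lem:key} and the Cauchy--Schwarz inequality,
\be \label{eq:mu}
\mu(r,x,t) \geq -C\eps(r) r^{-\alpha}, \qquad |\mu(r,x,t)| \leq C r^{n/2-2s},
\ee
and $\omega(r)$ is finite. For $(r/2)^{2s} \leq \tau \leq r^{2s}$, the kernel satisfies
$$
|p_\tau(x-y)| \leq C r^{-n} \sum_{k \in \Z^n} \langle k \rangle^{-n-2s} \phi_{r,x+rk}(y).
$$
It follows that
\be \label{eq:dyadic}
\Big\| \int_{(r/2)^{2s}}^{r^{2s}} P_\tau F(t-\tau) \, d\tau \Big\|_\infty \leq C r^{2\alpha} \omega(r) \quad \mbox{for $t<T$}.
\ee

\begin{lem} \label{lem:sub}
If $\alpha>0$, then $\omega(r) \leq Cr^{-\alpha}$ for all $r>0$.
\end{lem}

\begin{proof}
Lemma \ref{lem:key} with $\psi=\phi_2-\phi \geq 0$ gives $\mu(r,x,t) \leq \mu(2r,x,t) + Cr^{-\alpha}$. We iterate this inequality. Since $\mu \to 0$ as $r \to \infty$, we get $\mu(r,x,t) \leq Cr^{-\alpha}$. Now apply Lemma \ref{lem:key} with $\psi=\phi$.
\end{proof}

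\subsection{The Critical Case}

\begin{lem} \label{lem:crit}
If $\alpha=0$, then $\omega(r) \to 0$ as $r \to 0$.
\end{lem}

\begin{proof}
For $t \in [T/2,T]$, the Cauchy--Schwarz inequality on the Fourier side gives $|\nabla P_t w_0| \leq C$ and $|P_t w_0(x)|^2 \leq C\log(2+|x|)$. Hence
\be \label{eq:U}
|\nabla U| \leq C \quad \mbox{and} \quad -C\log(2+|x|) \leq U \leq C \quad \mbox{on $[T/2,T] \times \R^n$}.
\ee

Suppose that the lemma fails. By Lemma \ref{lem:key} there are $\delta \in (0,\frac78 M)$, $r_j \to 0$, $x_j \in \R^n$ and $t_j<T$ such that $\mu_j(r) := \mu(r,x_j,t_j)$ satisfies $\mu_j(r_j) \geq \delta$. We have $t_j \to T$, because $\|F(t)\|_2$ is bounded for $t \leq T'<T$. We pass to subsequences without further comment.

\medskip
\textbf{Step 1: The average over scales.}
If $|x_j| \to \infty$, then $\mu_j \to \mu_* := 0$ pointwise. Otherwise $x_j \to x_*$ and $\mu_j \to \mu_* := \mu(\cdot,x_*,T)$. We claim that
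\be \label{eq:average}
\limsup_{R \to 0} \frac{1}{\log(1/R)} \int_R^1 \mu_*(r) \frac{dr}{r} \leq \frac34 M .
\ee
Only the second case needs a proof. Consider the probability densities $\pi_R = M^{-1}R^{-n}\rho((\cdot-x_*)/R)$ and the interval $I=(T-R^n,T)$, with $R$ small. Since $\pi_R \leq R^{-n}\pi_1$,
$$
\fint_I \int \pi_R F \leq R^{-2n} \int_I \int \big( \pi_1 \pt_t v + v A\pi_1 \big) \leq C R^{-3n/2}.
$$
By Jensen's inequality, $\fint_I \int \pi_R u \leq \frac{3n}2 \log(1/R) + C$. For $t \in I$ we have $\int \pi_R U(t) \geq -C$ by \eqref{eq:U}, and $\|\pi_R\|_2 \|v(t)-v(T)\|_2 \leq C$. Thus
\be \label{eq:jensen}
\int (\pi_R-\pi_1) v(T) \leq \frac{3n}{2} \log \frac1R + C .
\ee
On the other hand, $M(\pi_R-\pi_1)$ is obtained by applying $A$ to
$$
n \log \frac{1+|y-x_*|^2}{R^2+|y-x_*|^2} = 2n \int_0^\infty \chi_R(r) \phi_{r,x_*}(y) \frac{dr}r, \qquad \chi_R(r) := e^{-R^2/r^2} - e^{-1/r^2} \geq 0.
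$$
So the left side of \eqref{eq:jensen} equals $\frac{2n}M \int_0^\infty \chi_R \mu_* \, dr/r$. By \eqref{eq:mu} we have $\mu_* + C\eps \geq 0$, and $\int_0^\infty \chi_R \eps \, dr/r = o(\log(1/R))$. Given $\theta<1$, there is $K$ independent of $R$ such that $\chi_R \geq \theta$ on $[KR,1/K]$. Therefore
$$
\theta \int_{KR}^{1/K} \mu_* \frac{dr}r \leq \int_0^\infty \chi_R (\mu_*+C\eps) \frac{dr}r \leq \Big( \frac34 M + o(1) \Big) \log \frac1R ,
$$
which proves \eqref{eq:average}.

\medskip
\textbf{Step 2: Choice of scale and time.}
Let $R_j$ be a point in $[r_j,1]$ that minimizes
$$
S_j(R) := \int_R^1 \Big( \mu_j(r) - \frac78 M \Big) \frac{dr}r .
$$
By \eqref{eq:average} and dominated convergence, $S_j(R_j) \to -\infty$. By \eqref{eq:mu} this forces $R_j \to 0$. Either $R_j=r_j$ or $\mu_j(R_j) = \frac78 M$, so $\mu_j(R_j) \geq \delta$ in both cases. Minimality, together with \eqref{eq:mu} for $r \geq 1$, gives
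$$
\int_{R_j}^{LR_j} \mu_j(r) \frac{dr}r \leq \frac78 M \log L + C \quad \mbox{for all $L \geq 1$}.
$$
Choose $\tau_j \in (t_j-R_j^n,t_j)$ with $R_j^n \|\pt_t v(\tau_j)\|_2^2 \leq \eps(R_j)^2$. Let $V_j(y)$, $f_j(y)$ and $e_j(y)$ be the values of $v$, $R_j^n F$ and $R_j^n \pt_t v$ at the point $(\tau_j,x_j+R_j y)$. Then $f_j$ is positive and continuous, and
$$
AV_j = f_j - e_j, \qquad \|e_j\|_2 \to 0 .
$$
Set $\nu_j(r) := \int V_j A\phi_r = \mu(rR_j,x_j,\tau_j)$. As $\|v(\tau_j)-v(t_j)\|_2 \leq \eps(R_j)R_j^{n/2}$, we have $|\nu_j(r)-\mu_j(rR_j)| \leq C\eps(R_j) r^{-n/2}$. Hence, for large $j$ and a suitable constant $C_0$,
\be \label{eq:nu}
\nu_j(1) \geq \frac\delta2, \qquad \nu_j + C_0 \geq 1, \qquad \int_1^L \nu_j(r) \frac{dr}r \leq \frac78 M \log L + C \quad \mbox{for $L \geq 1$}.
\ee
The quantity $\int f_j\phi_r$ is nonnegative and increasing in $r$, and it equals $\nu_j(r)+o(1)$ locally uniformly in $r$. So for $L>r \geq 1$ we get $\log(L/r) \limsup_j \int f_j\phi_r \leq \frac78 M \log L + C$. Letting $L \to \infty$, we conclude that
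\be \label{eq:mass}
\limsup_{j \to \infty} \int f_j \phi_r \leq \frac78 M \quad \mbox{and} \quad \limsup_{j \to \infty} \int_{B_r} f_j \leq \frac78 M \quad \mbox{for all $r \geq 1$}.
\ee
Since $\int f_j \phi \geq \delta/3$ and $\int f_j\phi_2 \leq C$, the mass of $f_j$ in some fixed ball is bounded below.

\medskip
\textbf{Step 3: The far field.}
We have $\nabla G = c_s \int_0^\infty \nabla\phi_r \, dr/r$, and correspondingly $V_j = c_s \int_0^\infty \phi_r \ast AV_j \, dr/r$. Let $k := c_s \int_0^1 \phi_r \, dr/r$. This function lies in $L^1 \cap L^2$, both $k$ and $\nabla k$ have Gaussian decay, and $G-k$ is smooth. We write
\be \label{eq:decomp}
\log f_j = k \ast f_j + h_j - k \ast e_j,
\ee
where $\|k \ast e_j\|_\infty \to 0$ and
$$
h_j(y) := c_s \int_1^\infty (\phi_r \ast AV_j)(y) \frac{dr}r + U(\tau_j,x_j+R_j y) + n \log R_j .
$$
Let $|y| \leq L$ and $r \geq 1$. The function $\psi(z) = (\pt_i\phi)(y/r-z)$ satisfies $|\psi| \leq C_L \phi_2$. We apply Lemma \ref{lem:key} to the nonnegative functions $C_L\phi_2 \pm \psi$ at $(rR_j,x_j,\tau_j)$, and we find
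$$
|\nabla (\phi_r \ast AV_j)(y)| \leq C_L' \, \frac{\nu_j(2r)+C_0}{r}.
$$
Summation of \eqref{eq:nu} over dyadic intervals now yields
\be \label{eq:tail}
\int_\Lambda^\infty |\nabla (\phi_r \ast AV_j)(y)| \frac{dr}r \leq C_L'' \, \frac{\log(2\Lambda)}{\Lambda} \quad \mbox{for $\Lambda \geq 1$ and $|y| \leq L$}.
\ee
By \eqref{eq:U}, the term with $U$ has gradient $O(R_j)$. So the $h_j$ are uniformly Lipschitz on every ball.

\medskip
\textbf{Step 4: The limit.}
We construct a solution of \eqref{eq:normal} of mass at most $\frac78 M$. This contradicts Proposition \ref{prop:steady} (ii) and finishes the proof.

Suppose first that $(f_j)$ is bounded on every ball. By \eqref{eq:mass} the functions $k \ast f_j$ are locally equicontinuous. By \eqref{eq:decomp} and the lower bound on the mass, $\log f_j$ converges locally uniformly to a continuous function $\log f$, with $\int f \leq \frac78 M$. From \eqref{eq:mass} and \eqref{eq:tail} we obtain
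$$
k \ast f_j \to k \ast f, \qquad \nabla h_j \to c_s \int_1^\infty \nabla\phi_r \ast f \, \frac{dr}r = \nabla(G-k) \ast f .
$$
Hence $\log f$ solves \eqref{eq:normal}.

Suppose next that $\max_{\ov B_L} f_j \to \infty$ for some $L$. Let $y_j$ maximize $(L+1-|y|) f_j(y)^{1/n}$ on $\ov B_{L+1}$, and put
$$
\lambda_j := f_j(y_j)^{-1/n} \to 0, \qquad \tilde f_j(z) := \lambda_j^n (\mathbf 1_{B_{L+2}} f_j)(y_j+\lambda_j z).
$$
Then $\tilde f_j(0)=1$, we have $\tilde f_j \leq 2^n$ on balls that exhaust $\R^n$, and $\int \tilde f_j \leq \frac78 M + o(1)$. On $B_{L+1}$, the functions $k \ast f_j - G \ast (\mathbf 1_{B_{L+2}} f_j)$ are uniformly Lipschitz. So \eqref{eq:decomp} gives
$$
\log \tilde f_j(z) = \int \big( G(z-y)-G(y) \big) \tilde f_j(y) \, dy + o(1),
$$
locally uniformly in $z$. The kernel is locally integrable, and it is $O(|z|/|y|)$ for $|y| \geq 2|z|$. Hence $\log \tilde f_j$ converges locally uniformly to a solution of \eqref{eq:normal} of mass at most $\frac78 M$.
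\end{proof}

\subsection{Proof of Proposition \ref{prop:finite}}
We show that $v$ is bounded above on $[0,T) \times \R^n$. Since $U \in C([0,T];\EE)$, this implies that $m$ is bounded, which contradicts Lemma \ref{lem:continuation}.

Let $\alpha>0$. We sum \eqref{eq:dyadic} over all $r \in 2^\Z$ with $r \leq 2T^{1/2s}$. By Lemma \ref{lem:sub} the sum converges, so $v$ is bounded.

Let $\alpha=0$. Fix $T' \in (\frac34 T,T)$ and let $H$ be the supremum of $v$ on $[0,T'] \times \R^n$. We may assume that $H>0$ and $e^{-H}<T/4$. Let $r_0 \in 2^\Z$ be maximal with $r_0^n \leq e^{-H}$, and let $t \in [\frac34 T,T']$. By \eqref{eq:U} we have $F \leq Ce^H$ on $[t-r_0^n,t]$, so these times contribute at most $C$ to $v(t)$. By \eqref{eq:dyadic} and Lemma \ref{lem:crit},
$$
v(t) \leq C + C \sum_{r \in 2^\Z, \ r_0 < r \leq 2T^{1/n}} \omega(r) \leq C' + \frac H2 ,
$$
because the sum has $O(1+H)$ terms. Here $C'$ does not depend on $T'$. As $v$ is bounded for $t \leq \frac34 T$, we obtain a bound on $H$ independent of $T'$. \hfill $\qed$

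\section{Global Solutions}

In the first three subsections we assume that $T=\infty$, and we put $z(t) := u(t)-u_0 \in H^s(\R^n)$.

\subsection{Large Mass}

\begin{lem} \label{lem:large}
We have $\liminf_{t \to \infty} m(t)<\infty$.
\end{lem}

\begin{proof}
Suppose that $m \to \infty$, and consider times with $m \geq 16M$. The function $Y=\|z\|_2^2$ satisfies
\be \label{eq:Y}
\frac12 Y' = m \int \sigma z - \int \rho z - [w,z], \qquad \mbox{where $\sigma := F/m$}.
\ee
The entropy of $\sigma$ relative to $\rho/M$ is $H := \int \sigma w - \log(m/M) \geq 0$. Jensen's inequality and \eqref{eq:onofri} give
$$
\int \sigma\eta \leq H + \ov\eta + \frac{[\eta]^2}{2M} \quad \mbox{for $\eta \in \HH$}.
$$
The choice $\eta=2w_0$ shows that $\int \sigma z \geq \frac12 H + \log m - C$. The choice $\eta=w/2$ shows that
$$
MH \geq -M\ov w - \frac14 [w]^2 \geq \frac14 [w]^2 - E(0) - m ,
$$
where we used $M\ov w \leq E(0)+m-\frac12[w]^2$. Since $\frac12 mH \geq 8MH$, the first term in \eqref{eq:Y} is at least $m\log m + 2[w]^2 - Cm$. Moreover, $\int \rho z \leq m+C$ and $[w,z] \leq 2[w]^2+C$. Hence $\frac12 Y' \geq m \log m - Cm$. By \eqref{eq:split} we also have $D \leq E(0)+m$. So $Y' \geq 8D+1$ for almost all large $t$.

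Let $I(t) = \int_0^t Y$. Since $z(0)=0$, the Cauchy--Schwarz inequality gives $Y^2 \leq 4ID$. Therefore $II'' \geq 2(I')^2$ and $I'>0$ for large $t$. So $1/I$ is positive, concave and strictly decreasing on a half-line, which is impossible.
\end{proof}

\subsection{Small Mass}
In the critical case we need the following rough bound.

\begin{lem} \label{lem:log}
If $\alpha=0$ and $m$ is bounded, then $|\ov w| + [w]^2 \leq C\log(2+t)$.
\end{lem}

\begin{proof}
Duhamel's formula gives
$$
M\ov w = \int \rho P_t w_0 + \int_0^t \int (P_{t-\tau}\rho) (F(\tau)-\rho) \, dx \, d\tau .
$$
The first term is $O(\sqrt{\log(2+t)})$ by Plancherel's theorem. The second is $O(\log(2+t))$, since $\|P_\tau\rho\|_\infty \leq C/(1+\tau)$. Finally, $\frac12[w]^2 \leq E(0)+m-M\ov w$.
\end{proof}

\begin{lem} \label{lem:small}
If $\limsup_{t \to \infty} m(t)<M$, then $E(t) \to -\infty$, and case {\em (ii)} of Theorem \ref{thm:main} holds.
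\end{lem}

\begin{proof}
Let $m \leq M-3\delta$ for large $t$, with $\delta>0$. For $\xi \neq 0$ we have
\be \label{eq:fourier}
\widehat{\pt_t u} = \hat F - \hat\rho - |\xi|^{2s}\hat w ,
\ee
where $|\hat F| \leq m$, $\hat\rho(0)=M$, and $|\hat w| \leq |\hat w_0|+Ct$. If $\gamma>0$ is small and $t$ is large, then
$$
|\widehat{\pt_t u}| \geq \delta - |\xi|^{2s}|\hat w_0| \quad \mbox{on the ball $\{ |\xi|^{2s} \leq \gamma/t \}$}.
$$
The $L^2$-norm of the last term on this ball is $o(t^{-1/2})$. Since $n \leq 2s$, we get $\|\pt_t u\|_2^2 \geq c t^{-n/2s}$ for almost all large $t$. Hence $E \to -\infty$. By \eqref{eq:split} we have $m \leq Ce^{E/M}$, and so
$$
m(t) \leq C e^{-ct^{\alpha/s}} \quad \mbox{if $\alpha>0$}, \qquad m(t) \leq C(1+t)^{-c} \quad \mbox{if $\alpha=0$},
$$
for some $c \in (0,1)$.

It remains to estimate $v$ in the norm $\|f\|_* = [f]+\|f\|_\infty$. We have
$$
\|P_\tau f\|_* \leq C \big( \tau^{-\frac12-\frac{n}{4s}} + \tau^{-\frac n{2s}} \big) \|f\|_1 .
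$$
For $\alpha>0$ both exponents lie in $(-1,0)$, so \eqref{eq:duhamel} gives $\|v(t)\|_* \to 0$. For $\alpha=0$ we also have $\|P_\tau f\|_* \leq C\tau^{-1/2}\|f\|_2$. By \eqref{eq:onofri} and Lemma \ref{lem:log}, there is $N>0$ with $\|F(t)\|_2^2 \leq C\int \rho e^{2w} \leq C(2+t)^N$. We write $v(t) = \int_0^t P_\tau F(t-\tau) \, d\tau$, and we use the $L^2$-bound for $\tau \leq t^{-N-2}$ and the $L^1$-bound otherwise. This gives $\|v(t)\|_* \leq Ct^{-c}\log t$ for $t \geq 2$.
\end{proof}

\subsection{Convergence to One Soliton}

\begin{lem} \label{lem:weak}
Suppose that $D$ is bounded. Then $m(t) \to M$. Every sequence $t_j \to \infty$ has a subsequence along which $u(t_j)^{g_j}-Q \wto 0$ in $\HH$ for suitable $g_j \in \GG$.
\end{lem}

\begin{proof}
Let $t_j \to \infty$ with $m(t_j) \to m_* \in (0,\infty)$. By \eqref{eq:split}, the sequence $J(u(t_j))$ is bounded. Lemma \ref{lem:coercive} gives $g_j=(b_j,\ell_j)$ such that the solutions $u_j(t) = u(t_j+\ell_j^{2s}t)^{g_j}$ have bounded data. They are therefore bounded in $\EE$ on a fixed interval $[0,\tau]$. Since $\ell_j^{2\alpha}=1$,
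$$
\int_0^\tau \|\pt_t u_j\|_2^2 \, dt \leq D(\infty)-D(t_j) \to 0 .
$$
Choose $\tau_j \in [0,\tau]$ with $\|\pt_t u_j(\tau_j)\|_2 \to 0$. As $\|u_j(\tau_j)-u_j(0)\|_2 \to 0$, the sequences $u_j(0)$ and $u_j(\tau_j)$ have a common weak limit along a subsequence. By (P) and Lemma \ref{lem:critical}, this limit is some $Q_g$, and $m_*=M$. After composing $g_j$ with $g$, the limit is $Q$.

The limit points of the continuous function $m$ as $t \to \infty$ form an interval in $[0,\infty]$. By what we have shown, this interval is $\{0\}$, $\{M\}$ or $\{\infty\}$. Lemmas \ref{lem:small} and \ref{lem:large} exclude the first and the last possibility.
\end{proof}

\begin{prop} \label{prop:strong}
If $D$ is bounded, then $E(t) \to -M$, and case {\em (iii)} of Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
Let $\eta_j = u(t_j)^{g_j}-Q \wto 0$ be as in Lemma \ref{lem:weak}. By (P) and the invariance of the energy, $E(t_j) = \frac12[\eta_j]^2 - M + o(1)$. Since $E$ is monotone, it suffices to find one such sequence with $[\eta_j] \to 0$.

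\medskip
\textbf{Step 1: Choice of times.}
Put $R=t^{1/2s}$ and
$$
\beta(t)^2 := t \|\pt_t u\|_2^2 + t \int_{|\xi| \leq 1/R} |\xi|^{4s} |\hat w|^2 \, d\xi .
$$
We split $w=w_0+z$. Hardy's inequality gives $\int_0^\infty t^{-2}\|z\|_2^2 \, dt \leq 4D(\infty)$. Using Fubini's theorem for the term with $w_0$, we obtain
$$
\int_0^\infty \beta(t)^2 \frac{dt}t \leq C \big( D(\infty)+[w_0]^2 \big).
$$
So there are $t_j \to \infty$ with $\beta(t_j)^2 \log t_j \to 0$. We apply Lemma \ref{lem:weak} to this sequence and drop the index $j$. Thus $g=(b,\ell)$ and $\eta=u^g-Q \wto 0$. We set $\lambda := \ell/R$.

\medskip
\textbf{Step 2: The parameters.}
The function $\hat\rho$ is Lipschitz. Indeed, $\rho$ has a first moment unless $n=2s=1$, and in that case $\hat\rho = 2\pi e^{-|\xi|}$. Hence \eqref{eq:fourier} gives
$$
\Big( \int_{|\zeta| \leq 1} |\hat F(\zeta/R) - M|^2 \, d\zeta \Big)^{1/2} \leq C \big( \beta R^{-\alpha} + R^{-1} \big).
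$$
Let $f := \rho e^\eta$, so that $\hat F(\zeta/R) = e^{-ib\cdot\zeta/R} \hat f(\lambda\zeta)$. By (P), $\hat f \to \hat\rho$ uniformly. Since $|\hat\rho|<M$ away from $0$ and $\hat\rho$ vanishes at infinity, we get $\lambda \to 0$, and then $b/R \to 0$. By (P) again, $|\hat f(\xi)-m| \leq C|\xi|^\gamma$, with $\gamma=1$ if $\alpha>0$ and $\gamma=\frac14$ if $\alpha=0$. We replace $\hat f(\lambda\zeta)$ by $m$, and we consider the modulus and the imaginary part of $me^{-ib\cdot\zeta/R}$. This yields
\be \label{eq:param}
|m-M| + \frac{|b|}R \leq C \big( \beta R^{-\alpha} + R^{-1} + \lambda^\gamma \big).
\ee
We claim that
\be \label{eq:neck}
(m-M)^2 \int_{|\xi| \geq \lambda} |\hat\rho|^2 |\xi|^{-2s} \, d\xi \to 0 .
\ee
If $\alpha>0$, then $\lambda=1/R$ and the integral is $O(R^{2\alpha})$. So the claim follows from \eqref{eq:param} and $\alpha<1$. If $\alpha=0$, the integral is $O(\log(1/\lambda))$. Lemma \ref{lem:log} gives
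$$
C \log t \geq [Q_g-Q]^2 \geq c \int \big( |\hat\rho(\ell\xi)|-|\hat\rho(\xi)| \big)^2 |\xi|^{-n} \, d\xi \geq c \log \frac1\ell - C .
$$
Thus $\log(1/\lambda) \leq C\log t$, and \eqref{eq:neck} follows from \eqref{eq:param} and the choice of times.

\medskip
\textbf{Step 3: High and low frequencies.}
The equation for $\eta$ is
$$
A\eta = \Big( f - \frac mM \rho \Big) + \frac{m-M}{M} \rho - e, \qquad \|e\|_2 = \ell^s \|\pt_t u\|_2 \leq \beta \lambda^s ,
$$
where $e$ is the rescaled time derivative. The first term has integral zero, so by (P) its $\dot H^{-s}$-norm is at most $C\|e^\eta-m/M\|_{L^2(\rho\,dx)} \to 0$. Together with \eqref{eq:neck}, this shows that the frequencies $|\xi| \geq \lambda$ contribute $o(1)$ to $[\eta]^2$.

In the original variables, the remaining contribution is that of the frequencies $|\xi| \leq 1/R$ to $[u-Q_g]^2$. We write $u-Q_g = w_0+z+(Q-Q_g)$. The first term contributes $o(1)$. The second contributes at most $\|z\|_2^2/t$, which tends to $0$ because $D$ is bounded. Since $|\hat\rho-\hat\rho_g| \leq C(1+|b|+\ell)|\xi|$, the third contributes at most
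$$
C (1+|b|+\ell)^2 R^{2\alpha-2}.
$$
This tends to $0$ by Step 2. Hence $[\eta] \to 0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:sets}}
Let $u$ be any maximal solution. Suppose first that $E(t) \geq -M$ for all $t<T$. Then $T=\infty$ by Proposition \ref{prop:finite}, and (iii) holds by Proposition \ref{prop:strong}.

Suppose next that $E(t_0)<-M$ for some $t_0<T$. For $t \geq t_0$, identity \eqref{eq:split} gives $M\log(m/M)-m \leq E(t_0)$. So $m$ stays at a positive distance from $M$, and on one side of it. If $m(t_0)<M$, then $T=\infty$ by Lemma \ref{lem:continuation}, and (ii) holds by Lemma \ref{lem:small}.

If $m(t_0)>M$, then $E \geq -m$ for $t \geq t_0$. Assume that $T=\infty$. By Lemma \ref{lem:large}, $E$ is bounded below along a sequence $t_j \to \infty$, so $D$ is bounded. Then $m \to M$ by Lemma \ref{lem:weak}, which is a contradiction. Hence $T<\infty$, and Proposition \ref{prop:finite} gives $m \geq -E \to \infty$. This is (i).

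The three behaviors exclude each other. This proves Theorem \ref{thm:main} and the criteria in Theorem \ref{thm:sets}. By these criteria and continuous dependence on the data, $\BB$ and $\CC$ are open. Finally, $m(u_0+a) = e^a m(u_0)$, and $E(u_0+a) \to -\infty$ as $a \to \pm\infty$. So the line $u_0+\R$ meets both $\BB$ and $\CC$. Being connected, it also meets $\TT$. \hfill $\qed$

\section{The Threshold}

In this section $s \leq 1$. The map $(u_0,u) \mapsto e^{-tA}u_0 + \int_0^t P_{t-\tau} e^{u} \, d\tau$ is then increasing and convex. Its Picard iterates inherit these properties. Hence $u(t,x)$ is an increasing and convex function of $u_0$, as long as the solutions involved exist. By Lemma \ref{lem:continuation}, the set $\CC \cup \TT$ of data with global solutions is convex, and it contains every datum that lies below one of its elements.

\subsection{Ordered Solutions}

\begin{lem} \label{lem:ordered}
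If $u_0 \in \TT$ and $\tilde u_0 \in \EE \setminus \{u_0\}$ satisfies $\tilde u_0 \geq u_0$, then $\tilde u_0 \in \BB$.
\end{lem}

\begin{proof}
Otherwise the solution $\tilde u$ is global and has bounded mass, by Theorem \ref{thm:main}. The difference $d=\tilde u-u$ is then positive and continuous for $t>0$, and
\be \label{eq:d}
d(t) \geq \int_0^t P_{t-\tau} (Fd)(\tau) \, d\tau, \qquad \int Fd \, dx \leq m(\tilde u(t)) \leq C .
\ee
If $\alpha>0$, then $M\int_{11t/21}^t p_\tau(0) \, d\tau \to \infty$ as $t \to \infty$. If $\alpha=0$, then $Mp_1(0)=2$ for both $n=1$ and $n=2$, so this quantity equals $2\log\frac{21}{11} > \frac54$. We can therefore choose first $K$ and then $L$ so large that
\be \label{eq:KL}
\Big( \int_{B_K} \rho \Big) \int_{11t/21}^t \min_{|x| \leq 3K} p_\tau(x) \, d\tau \geq \frac54 \quad \mbox{for all $t \geq L$}.
\ee

Let $t_0$ be large, and define inductively $g_k=(b_k,\ell_k) := g(t_k)$ and $t_{k+1} := t_k + L\ell_k^{2s}$. By continuous dependence, the solutions $u_k(\tau) = u(t_k+\ell_k^{2s}\tau)^{g_k}$ satisfy
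$$
\sup_{k \geq 0} \, \sup_{0 \leq \tau \leq L} \|e^{u_k(\tau)}-\rho\|_1 \to 0 \quad \mbox{as $t_0 \to \infty$}.
$$
In particular, $\|\rho_{g_{k+1}}-\rho_{g_k}\|_1$ is uniformly small. For large $t_0$ it follows that
\be \label{eq:frames}
\ell_{k+1}^{2s} \leq \tfrac{11}{10} \ell_k^{2s}, \qquad B_{K\ell_{k+1}}(b_{k+1}) \subset B_{2K\ell_k}(b_k) \quad \mbox{for all $k$}.
\ee
Let $\delta_k>0$ be the infimum of $d$ over the cylinder $Z_k = [t_k,t_{k+1}] \times B_{K\ell_k}(b_k)$. In the variables of $u_k$ we have $Z_k=[0,L] \times B_K$, and $Z_{k+1} \subset [L,\frac{21}{10}L] \times B_{2K}$ by \eqref{eq:frames}. For $t \in [L,\frac{21}{10}L]$, the interval $[t-L,t]$ contains $[\frac{11}{21}t,t]$. We keep only the contribution of $Z_k$ in \eqref{eq:d} and use \eqref{eq:KL}. For large $t_0$ this gives $\delta_{k+1} \geq \frac65 \delta_k$ for all $k$. But the second inequality in \eqref{eq:d} shows that $(\delta_k)$ is bounded.
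\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}
Let $u_0 \in \TT$, and let $\tilde u_0 \leq u_0$ be different from $u_0$. The solution with datum $\tilde u_0$ is global, and $\tilde u_0 \notin \TT$ by Lemma \ref{lem:ordered}. So $\tilde u_0 \in \CC$. Together with Lemma \ref{lem:ordered}, this proves the last statement of the theorem.

By this statement and Theorem \ref{thm:sets}, for every $u_0 \in \EE$ there is exactly one number $a_*(u_0)$ with $u_0+a_*(u_0) \in \TT$. Moreover, $\BB=\{a_*<0\}$ and $\CC=\{a_*>0\}$. As these sets are open and $a_*(u_0+a)=a_*(u_0)-a$, the function $a_*$ is continuous. It is concave because $\{a_* \geq 0\} = \CC \cup \TT$ is convex. \hfill $\qed$

\appendix

\section{Steady States for $\alpha>0$} \label{sec:steady}

We prove Proposition \ref{prop:steady} (i) and inequality \eqref{eq:onofri}. Let $\alpha \in (0,1)$. By dominated convergence, every steady state $u$ of mass $M$ satisfies $u(x)/|x|^{2\alpha} \to -c_s M$. In particular, $e^u$ has moments of all orders.

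\subsection{Existence and the Onofri Inequality}
Among the densities $\sigma \geq 0$ with mass $M$ and finite moment of order $2\alpha$, we minimize
$$
\FF(\sigma) := \int \sigma\log\sigma - \frac12 \iint G(x-y) \sigma(x)\sigma(y) \, dx \, dy .
$$
By Riesz's rearrangement inequality it is enough to consider radial $\sigma$. The interaction term is then at least $\frac14 c_s M \int |x|^{2\alpha}\sigma$. For every $\delta>0$, the functional $\int \sigma\log\sigma + \delta\int |x|^{2\alpha}\sigma$ is a relative entropy up to a constant. So it is bounded below and weakly lower semicontinuous in $L^1$. A minimizing sequence therefore has bounded moment and entropy. It converges weakly in $L^1$ along a subsequence, and the limit $\rho$ is a minimizer.

Let $\rho_1$ be the multiple of $e^{G \ast \rho}$ with mass $M$. The convexity of the entropy gives
$$
\FF((1-\tau)\rho+\tau\rho_1) \leq \FF(\rho) - \tau \int \rho\log(\rho/\rho_1) + O(\tau^2).
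$$
Hence $\rho=\rho_1$, and $Q=\log\rho$ is a radial steady state.

We derive \eqref{eq:onofri} by the duality argument that is classical for $\alpha=0$; see \cite{Be,CaLo}. Given $u=Q+w \in \EE$, let $\sigma=Me^u/m(u)$. The inequality $\FF(\sigma) \geq \FF(\rho)$ says that $\int \sigma\log(\sigma/\rho) \geq \frac12 [G \ast (\sigma-\rho)]^2$. By \eqref{eq:potential}, whose proof for $\alpha>0$ uses only \eqref{eq:morrey}, we obtain
$$
J(u) = \frac12[w]^2 - \int (\sigma-\rho)w + \int \sigma\log\frac\sigma\rho \geq \frac12 [w-G \ast (\sigma-\rho)]^2 \geq 0 .
$$

\subsection{Symmetry}
We use moving planes in integral form, as in \cite{ChLiOu,LaLe}. Let $u$ be a steady state, translated so that $F=e^u$ has barycenter $0$. For $\lambda>0$, let $\Sigma=\{x_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\pt\Sigma$, and put $d_\lambda(x) = u(x)-u(x^\lambda)$. For $x \in \Sigma$,
\be \label{eq:planes}
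d_\lambda(x) = \int_\Sigma \big( G(x-y)-G(x^\lambda-y) \big) \big( F(y)-F(y^\lambda) \big) \, dy .
\ee
The kernel is positive and at most $C\langle x\rangle^{2\alpha}\langle y\rangle^{2\alpha}$, and $F(y)-F(y^\lambda) \leq F(y) d_\lambda^+(y)$. So the number $X=\int_\Sigma \langle x\rangle^{2\alpha} F d_\lambda^+$ satisfies
$$
X \leq CX \int_{\Sigma \cap \{d_\lambda>0\}} \langle x\rangle^{4\alpha} F \, dx .
$$
Thus $d_\lambda \leq 0$ on $\Sigma$ whenever the last integral is small, and in particular for large $\lambda$. Suppose that $d_{\lambda_0} \leq 0$ for some $\lambda_0>0$. Since the barycenter is $0$, we have $d_{\lambda_0} \not\equiv 0$. By \eqref{eq:planes}, $d_{\lambda_0}<0$ on $\{x_1>\lambda_0\}$. By dominated convergence, the integral is then small for $\lambda$ near $\lambda_0$. Hence the set of $\lambda>0$ with $d_\lambda \leq 0$ is nonempty, open and closed. Letting $\lambda \to 0$ in every direction, we see that $u$ is radial.

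\subsection{Uniqueness}
For $n=1$ and $s<1$, uniqueness is \cite[Theorem 1.3]{LaLe}, since the mass fixes the scale. For $n=s=1$ the equation is the elementary ODE $-u''=e^u$. In all other cases, $-\Delta G$ is a positive multiple of $|x|^{2\alpha-2}$, which is locally integrable and radially decreasing. We then use convexity in the inverse distribution function. This idea goes back to McCann \cite{Mc}, and Li, Li, Wei and Yang \cite{LiLiWeYa} have applied it to radial singular $Q$-curvature equations.

For a unit vector $e_1$, define
$$
k(y,y') := -\fint_{\Sp^{n-1}} G(e^y\omega - e^{y'}e_1) \, d\omega .
$$
This function is symmetric and $C^1$. By the divergence theorem,
$$
\pt_1 k(y,y') = \frac{e^{(2-n)y}}{|\Sp^{n-1}|} \big( \mathbf 1_{B_{e^y}} \ast (-\Delta G) \big)(e^{y'}e_1).
$$
A convolution of radially decreasing functions is radially decreasing. So $\pt_1 k>0$, and $\pt_1\pt_2 k \leq 0$ in the sense of distributions. Homogeneity gives $\pt_1 k+\pt_2 k = 2\alpha k$. Differentiating this identity, we find
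$$
D^2k(\zeta,\zeta) = 2\alpha \big( \zeta_1^2 \, \pt_1 k + \zeta_2^2 \, \pt_2 k \big) - (\zeta_1-\zeta_2)^2 \, \pt_1\pt_2 k .
$$
Hence $k$ is strictly convex.

Let $u$ be a radial steady state of mass $M$. For $\theta \in (0,M)$, define $y(\theta)$ by $\int_{|x|<e^{y}} e^u = \theta$. The function $q := (dy/d\theta)^{-1} = |\Sp^{n-1}| e^{ny+u(e^y)}$ tends to $0$ at both endpoints. The equation $u=G \ast e^u + \mathrm{const}$ gives
$$
\frac{dq}{d\theta} = \frac{d\log q}{dy} = n - \int_0^M \pt_1 k(y(\theta),y(\theta')) \, d\theta' .
$$
Let $\tilde y$ and $\tilde q$ belong to a second radial steady state of mass $M$. The difference $y-\tilde y$ is bounded. Indeed, for both solutions $e^{ny}$ is comparable to $\theta$ as $\theta \to 0$, and $c_s M e^{2\alpha y} \sim -\log(M-\theta)$ as $\theta \to M$. We subtract the two equations, multiply by $y-\tilde y$, and integrate by parts. With $\mathbf y = (y(\theta),y(\theta'))$ and $\tilde{\mathbf y}$ defined likewise, we obtain
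$$
\int_0^M \frac{(q-\tilde q)^2}{q\tilde q} \, d\theta + \frac12 \int_0^M \!\! \int_0^M \big( \nabla k(\mathbf y)-\nabla k(\tilde{\mathbf y}) \big) \cdot (\mathbf y-\tilde{\mathbf y}) \, d\theta \, d\theta' = 0 .
$$
Strict convexity forces $y=\tilde y$, so the two steady states coincide. \hfill $\qed$

\begin{thebibliography}{99}

\bibitem{Au} T.~Aubin, {\em Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. 32 (1979), 148--174.

\bibitem{Be} W.~Beckner, {\em Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality}, Ann. of Math. 138 (1993), 213--242.

\bibitem{BrMe} H.~Brezis and F.~Merle, {\em Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

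\bibitem{CaLo} E.~Carlen and M.~Loss, {\em Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal. 2 (1992), 90--104.

\bibitem{ChYa} S.-Y.~A. Chang and P.~C. Yang, {\em Extremal metrics of zeta function determinants on 4-manifolds}, Ann. of Math. 142 (1995), 171--212.

\bibitem{ChLi} W.~Chen and C.~Li, {\em Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. 63 (1991), 615--622.

\bibitem{ChLiOu} W.~Chen, C.~Li, and B.~Ou, {\em Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{CoMeRa} C.~Collot, F.~Merle, and P.~Rapha\"el, {\em Dynamics near the ground state for the energy critical nonlinear heat equation in large dimensions}, Comm. Math. Phys. 352 (2017), 215--285.

\bibitem{Fi} M.~Fila, {\em Boundedness of global solutions of nonlinear diffusion equations}, J. Differential Equations 98 (1992), 226--240.

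\bibitem{Fu} Y.~Fujishima, {\em Global existence and blow-up of solutions for the heat equation with exponential nonlinearity}, J. Differential Equations 264 (2018), 6809--6842.

\bibitem{He} J.~Hersch, {\em Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A 270 (1970), 1645--1648.

\bibitem{JeLaSc} J.~Jendrej, A.~Lawrie, and W.~Schlag, {\em Continuous in time bubble decomposition for the harmonic map heat flow}, Forum Math. Pi 13 (2025).

\bibitem{LaLe} F.~P. Lanz and E.~Lenzmann, {\em Existence and uniqueness for the fractional Gelfand equation in $\R$}, arXiv preprint, June 2025.

\bibitem{Le} H.~A. Levine, {\em Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$}, Arch. Rational Mech. Anal. 51 (1973), 371--386.

\bibitem{LiLiWeYa} H.~Li, T.~Li, J.~Wei, and W.~Yang, {\em Uniqueness and symmetry breaking for singular $Q$-curvature equations in $\R^n$}, arXiv:2610.11056.

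\bibitem{LiSh} Y.~Y. Li and I.~Shafrir, {\em Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{Mc} R.~J. McCann, {\em A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

\bibitem{NiSaTa} W.-M. Ni, P.~E. Sacks, and J.~Tavantzis, {\em On the asymptotic behavior of solutions of certain quasilinear parabolic equations}, J. Differential Equations 54 (1984), 97--120.

\bibitem{OsPhSa} B.~Osgood, R.~Phillips, and P.~Sarnak, {\em Extremals of determinants of Laplacians}, J. Funct. Anal. 80 (1988), 148--211.

\bibitem{PaSa} L.~E. Payne and D.~H. Sattinger, {\em Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. 22 (1975), 273--303.

\bibitem{Qu} P.~Quittner, {\em Continuity of the blow-up time and a priori bounds for solutions in superlinear parabolic problems}, Houston J. Math. 29 (2003), 757--799.

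\bibitem{Te} J.~I. Tello, {\em Stability of steady states of the Cauchy problem for the exponential reaction-diffusion equation}, J. Math. Anal. Appl. 324 (2006), 381--396.

\bibitem{Xu} X.~Xu, {\em Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. 222 (2005), 1--28.

\end{thebibliography}

\end{document}
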